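\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\f}{\mathfrak}
\newcommand{\bd}{\operatorname{bd}}

\title[Bounded realization and smoothness of cycle spaces]
{Bounded realization and smoothness\\ of cycle spaces of flag domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a flag domain and $q$ the dimension of its base cycle $C_0$.
Huckleberry proved that the space of deformations of $C_0$ in $D$ is
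Kobayashi hyperbolic. It is shown here that every connected component
of the Barlet space of compact $q$-cycles in $D$, in any homology class,
is biholomorphic to a bounded domain in an affine variety, is hyperconvex,
and has compact Carath\'eodory balls. It is also shown that the connected
component containing $C_0$ is everywhere smooth. For that component this
answers a question left open in Huckleberry's paper.
\end{abstract}
\maketitle

\section{Introduction}

In what follows $G$ is a simply connected complex semisimple group,
$Z=G/Q$ is a flag manifold of dimension $n$, and $G_0$ is a connected
real form of $G$. An open $G_0$-orbit $D$ in $Z$ is a \emph{flag domain}.
As is customary, we take $G_0$ to be simple and $D\ne Z$. Let $K_0$ be a
maximal compact subgroup of $G_0$ and $K$ its complexification. The domain
$D$ contains a unique closed $K$-orbit $C_0$, the \emph{base cycle}. Its
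dimension $q$ is the largest dimension of a compact subvariety of $D$
(see \cite{FHW} for this background).

We write $\cB_q(Z)$ for the reduced Barlet space of nonzero effective
$q$-cycles in $Z$ (\cite{B,BM}). Its connected components are projective,
and the cycles with support in $D$ form an open subset $\cB_q(D)$. Since
$C_0$ is a deformation retract of $D$ (\cite[\S1]{HW1}), each
$C\in\cB_q(D)$ is homologous in $D$ to $dC_0$ for an integer $d\ge1$,
its \emph{degree}. Let $\cC_q(D)$ be the connected component of
$\cB_q(D)$ through $C_0$, and let $\cM_D$ be the connected component
through $C_0$ of $G.C_0\cap\cB_q(D)$.

Huckleberry proved that the cycles in $D$ which belong to the irreducible
component of $\cB_q(Z)$ through $C_0$ form a Kobayashi hyperbolic space
(\cite[Theorem 1.1]{H}). All of these cycles have degree one. Our first
main result strengthens the conclusion and removes the restriction on the
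component. Varieties are allowed to be reducible, and distances in $Z$
refer to a fixed Riemannian metric.

\begin{theorem}\label{bounded}
Let $\cC$ be any connected component of $\cB_q(D)$, and let $d$ be the
degree of its cycles.
\begin{enumerate}
\item $\cC$ is biholomorphic to a bounded semialgebraic domain in an
affine algebraic variety.
\item The Carath\'eodory pseudodistance $c_\cC$ is a distance whose closed
balls are compact. In particular $\cC$ is complete Kobayashi hyperbolic.
Moreover
$$
c_\cC(C',C)\ \ge\ \frac{\kappa}{d}\,
\log\frac1{\operatorname{dist}(C,\bd D)}-a(C'),
$$
where $\kappa>0$ depends only on $D$ and $a(C')$ is independent of $C$.
\item $\cC$ is hyperconvex: it is Stein and has a continuous
plurisubharmonic function $\rho<0$ such that $\{\rho\le-\varepsilon\}$
is compact for every $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Neither part of the following consequence holds for maps into a general
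complete hyperbolic space.

\begin{corollary}\label{extension}
Let $T$ be a connected complex manifold. If $P\subset T$ is closed and
pluripolar, then every holomorphic map $T\setminus P\to\cB_q(D)$ extends
to a holomorphic map $T\to\cB_q(D)$. If all bounded holomorphic functions
on $T$ are constant, then so are all holomorphic maps $T\to\cB_q(D)$.
\end{corollary}

Most other earlier work concerns $\cM_D$. This manifold is Stein and
hyperbolic, and apart from certain Hermitian cases it is the
Akhiezer--Gindikin domain, or crown, of $G_0/K_0$ (\cite{FH,FHW}). It is
closed in $\cB_q(D)$ (\cite{HH}). The crown is taut (\cite{V}), and for
special groups it is a bounded symmetric domain (\cite{BHH,KS}). Unbounded
plurisubharmonic exhaustions of $\cM_D$ are constructed in \cite{HW2}.
Since $\cM_D$ is closed, Theorem \ref{bounded} shows that it too is always
hyperconvex and has compact Carath\'eodory balls.

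Like \cite{H}, we start from Schubert incidence geometry. Fix an Iwasawa
decomposition $G_0=K_0A_0N_0$ and a Borel subgroup $B\supset A_0N_0$.
A \emph{Schubert variety} is the closure of a $B$-orbit, and this orbit,
an affine space, is its \emph{cell}. Let $E$ be the union of all Schubert
varieties in $Z$ of dimension $n-q-1$. We use the following results of
Huckleberry and Wolf (\cite[\S\S3 and 5]{HW1}).

\begin{theorem}\label{slices}
\begin{enumerate}
\item Schubert varieties of dimension less than $n-q$ do not meet $D$, and
$\bd D\subset K_0.E$.
\item If a Schubert variety $S$ of dimension $n-q$ meets $C_0$ at $z$,
then $\Sigma=A_0N_0.z$ is open in the cell of $S$ and closed in $D$.
It meets $C_0$ only at $z$, and does so transversally.
\end{enumerate}
\end{theorem}

The $G_0$-translates of the manifolds $\Sigma$ are the \emph{Schubert
slices}.

In \cite{H} hyperbolicity comes from the complement of finitely many
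hyperplanes in general position. Such complements can also be used to
prove Kobayashi completeness (see, e.g., \cite[\S6.18]{CLSS}), but they
carry no nonconstant bounded holomorphic functions. We use instead that the
hyperplanes move in a \emph{connected real algebraic} family. In \S2 a
cycle $C$ is given a Chow form $R_C$, a regular function on $G$ which has
no zeros on $K_0$ if $C\subset D$. In \S3 we observe that the argument of
$R_C$ can then vary only by a bounded amount along suitable paths in $K_0$.
Hence a fixed root of $R_C(k)/R_C(k')$ is a holomorphic function of $C$
with values in a half-plane.

The form $R_C$ adapts the classical construction of Cayley and Chow (see
\cite{PS} for a version in Grassmannians). Absolute values of quotients of
this kind define the Hilbert-type metrics of \cite{Z,FGW}. On the crown,
a bound for arguments is given by the complex convexity theorem of Gindikin
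and Kr\"otz (\cite{GK}).

In Part IV of \cite{FHW} the tangent space of $\cC_q(D)$ at $C_0$ is
computed and $C_0$ is shown to be a smooth point. Smoothness at the other
points is stated as an open question in \cite[\S1]{H}. Our second main
result is the following.

\begin{theorem}\label{smooth}
For every flag domain $D$ the space $\cC_q(D)$ is a complex manifold, and
each of its cycles is a complex submanifold of $D$.
\end{theorem}

If $\cM_D$ and $\cC_q(D)$ have the same tangent space at $C_0$, this
follows at once from \cite{HH}. The content of the theorem lies in the
remaining cases, which are treated in \S5 after preparations in \S4.

Let us note a difference in conventions. In \cite{H} the symbol $\cC_q(D)$
denotes the intersection of $\cB_q(D)$ with the irreducible component of
$\cB_q(Z)$ through $C_0$. The proof of Theorem \ref{bounded} applies
unchanged to each connected component of that set. By Theorem \ref{smooth}
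the one through $C_0$ is our $\cC_q(D)$. We do not know whether there can
be others, and Theorem \ref{smooth} makes no claim about them.

\section{The Chow form of a cycle}

Our aim in this section is to map $\cC$ finitely and properly to the
complement of a family of hyperplanes. Let $X$ be the connected component
of $\cB_q(Z)$ containing $\cC$, and put $Y:=G/B$. For a Schubert variety
$S$ in $Z$ let
$$
\Gamma_S:=\{(gB,z)\in Y\times Z;\ z\in gS\},
$$
with projections $p:\Gamma_S\to Y$ and $a_S:\Gamma_S\to Z$. The map $a_S$
is a homogeneous fiber bundle. Its fiber is irreducible, because $\Gamma_S$
is irreducible and $Q$ is connected. For $C\in X$ the cycle $a_S^*C$ has
dimension $\dim Y+\dim S+q-n$. Thus
$$
I(C):=\sum_{\dim S=n-q-1}p_*a_S^*C
$$
is an effective divisor in $Y$. Locally $a_S^*$ is the product with a fixed
variety. Products and direct images of analytic families of compact cycles
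are analytic (\cite{B}, \cite[Chapter 4]{BM}), so $I(C)$ depends
holomorphically on $C$.

The class of $I(C)$ is a linear function of the class $d[C_0]$ of $C$.
Hence $I(C)$ is the divisor of a section $R_C$ of $L^d$, where
$L:=\cO(I(C_0))$. We regard $V:=H^0(Y,L^d)$ as a space of regular functions
on $G$ which transform by a character under right translation by $B$. In
this way we obtain a morphism of projective varieties
$$
R:X\to\PP(V),\qquad C\mapsto[R_C].
$$
Let $\Omega\subset\PP(V)$ be the open set of those $[s]$ for which $s$ has
no zeros on $K_0$.

\begin{proposition}\label{finite}
The morphism $R$ is finite, and $\cC$ is a connected component of
$R^{-1}(\Omega)$.
\end{proposition}

This is a version of \cite[Proposition 2.2]{H} which holds on all of $X$.
For the proof we need the exact zero set of $R_C$.

\begin{lemma}\label{zeros}
For $C\in X$ and $g\in G$ one has $R_C(g)=0$ if and only if
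$C\cap gE\ne\emptyset$.
\end{lemma}

\begin{proof}
The direction ``only if'' is clear. For the converse let $C_1$ be an
irreducible component of $C$. For any Schubert variety $S$ the set
$$
W(S):=p(a_S^{-1}(C_1))=\{gB;\ gS\cap C_1\ne\emptyset\}
$$
is closed and irreducible. Let $\dim S=n-q-1$, so that $W(S)\ne Y$. We must
show that $W(S)$ lies in the support of $I(C)$.

Choose a Schubert variety $S'\supset S$ which is maximal with $W(S')\ne Y$.
There is a minimal parabolic $P\supsetneq B$ such that $W(S')$ is not
saturated for the $\PP_1$-bundle $Y\to G/P$. Its saturation is $W(P.S')$,
which equals $Y$ by maximality. So $W(S')$ is a hypersurface.

Now choose $S''\subset S'$ minimal with $W(S'')=W(S')$. Suppose that
$\dim S''\ge n-q$. Then for every $gB\in W(S'')$ the fiber $gS''\cap C_1$
has positive dimension. Being compact, it is not contained in the
translated cell. Thus $W(S'')$ is a finite union of sets $W(S''')$ with
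$S'''\subsetneq S''$, contrary to irreducibility and minimality. It follows
that $\dim S''=n-q-1$ and that $p$ is generically finite on
$a_{S''}^{-1}(C_1)$. Hence $W(S'')$, which contains $W(S)$, is a component
of $I(C)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
Suppose that $R$ is constant on an irreducible curve in $X$. The cycles of
this curve sweep out a variety with a component of dimension $q+1$. This
component has nonzero intersection number with some Schubert variety of
dimension $n-q-1$, so it meets $gE$ for every $g\in G$. By the lemma, the
common Chow form of these cycles vanishes identically, which is absurd.

Again by the lemma, $R^{-1}(\Omega)$ consists of the cycles which avoid
$K_0.E$. By Theorem \ref{slices} it contains $X\cap\cB_q(D)$, and a cycle in
$R^{-1}(\Omega)$ lies in $D$ as soon as it lies in the closure of $D$. Thus
$X\cap\cB_q(D)$ is open and closed in $R^{-1}(\Omega)$.
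\end{proof}

\section{Bounded functions on the cycle space}

Here we prove Theorem \ref{bounded} and its corollary. The functions which
we need are supplied by the following lemma.

\begin{lemma}\label{roots}
There is an integer $N_1\ge1$, depending only on $D$, with the following
property. Put $N:=dN_1$. For all $k,k'\in K_0$ there is a holomorphic
function $u_{k,k'}$ on $\Omega$ with
$$
u_{k,k'}([s])^N=\frac{s(k)}{s(k')}\qquad\text{and}\qquad
|\arg u_{k,k'}|\le\frac\pi4 .
$$
\end{lemma}

\begin{proof}
Identify a maximal torus $T_0$ of $K_0$ with $(S^1)^r$. The weights of $V$
lie in $d$ times the weight polytope of $H^0(Y,L)$. Hence there is an
integer $m\ge1$, depending only on $D$, such that for all $s\in V$ and
$c\in K_0$ the function $t\mapsto s(ctc^{-1})$ on $T_0$ is a Laurent
polynomial with exponents between $-dm$ and $dm$ in each variable.

Since $K_0$ is connected, we may write $k=ctc^{-1}$ with $t\in T_0$ and
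$c\in K_0$. Join $1$ to $t$ by turning the $r$ coordinates one after the
other through angles of at most $2\pi$, and let $\gamma_k$ be the conjugate
of this path by $c$. Then
$$
\Lambda_k([s]):=\int_{\gamma_k}\frac{ds}{s}
$$
is holomorphic on $\Omega$ and $e^{\Lambda_k}=s(k)/s(1)$.

On each of the $r$ arcs, $s$ has the form $w^{-dm}P(w)$, where $P$ is a
polynomial of degree at most $2dm$ without zeros on the unit circle. Along
such an arc the argument of a linear factor changes by at most $2\pi$.
Therefore $|\operatorname{Im}\Lambda_k|\le6\pi rdm$. Put $N_1:=48rm$ and
$u_{k,k'}:=\exp((\Lambda_k-\Lambda_{k'})/N)$.
\end{proof}

An element of $V$ which vanishes on $K_0$ vanishes on $K_0B\supset G_0$ and
is therefore zero. So
$$
\sigma([s]):=\min_{K_0}|s|\,\big/\max_{K_0}|s|
$$
is a continuous function on $\PP(V)$, positive exactly on $\Omega$. We use
the same symbols for the pullbacks of $\sigma$ and $u_{k,k'}$ to $\cC$. By
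Proposition \ref{finite} the subsets $\{\sigma\ge\varepsilon\}$ of $\cC$
are compact.

\begin{proof}[Proof of Theorem \ref{bounded}]
(1) Choose $k_0,\dots,k_M\in K_0$ such that the evaluations at these points
form a basis of $V^*$. The functions $w_j=s(k_j)/s(k_0)$, $1\le j\le M$,
are coordinates on an affine chart containing $\Omega$. Put
$$
\zeta_j:=\frac{u_{k_j,k_0}-1}{u_{k_j,k_0}+1}.
$$
Then $\zeta=(\zeta_j)$ maps $\Omega$ into the unit polydisk. It is a section
of the \'etale morphism
$$
U:=(\C\setminus\{\pm1\})^M\to\PP(V),\qquad
w_j=\Big(\frac{1+\zeta_j}{1-\zeta_j}\Big)^N .
$$
The fiber product $X':=X\times_{\PP(V)}U$ is \'etale over $X$, hence
reduced, and finite over $U$, hence affine. The map
$C\mapsto(C,\zeta(R(C)))$ is a section of $X'\to X$ over $\cC$. It therefore
identifies $\cC$ with a connected component of its preimage in $X'$. This
is an open semialgebraic set, because $\Omega$ and $\cC$ are semialgebraic.

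Choose finitely many generators of $\C[X']$ over $\C[U]$. After
multiplication by a power of the unit $\prod(1-\zeta_j^2)$ they are integral
over $\C[\zeta]$. Together with the $\zeta_j$ they then generate the
coordinate ring of an affine variety $X''$ which is finite over $\C^M$ and
whose part over $U$ is $X'$. The open subset $\cC$ of $X''$ lies over the
unit polydisk and is therefore relatively compact.

(2) By (1), bounded holomorphic functions separate the points of $\cC$.
Given $C$, choose $k,k'$ with $|u_{k,k'}(C)|^N=\sigma(C)$. Note that
$|u_{k,k'}(C')|^N\ge\sigma(C')$. The Poincar\'e metric
$|du|/(2\operatorname{Re}u)$ of the right half-plane dominates
$|du|/(2|u|)$. Hence
$$
c_\cC(C',C)\ge\frac1{2N}\log\frac{\sigma(C')}{\sigma(C)} ,
$$
and closed balls are compact.

Let $\delta=\operatorname{dist}(C,\bd D)$. Since $\bd D\subset K_0.E$, the
cycle $C$ meets $gkE$ for some $k\in K_0$ and some $g$ in a fixed compact
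form of $G$ at distance $O(\delta)$ from the identity. Then $R_C(gk)=0$. As
$V$ is finite-dimensional, $|R_C(k)|\le O(\delta)\max_{K_0}|R_C|$, that is,
$\sigma(C)=O(\delta)$. This gives the estimate with $\kappa=1/(2N_1)$.

(3) The holomorphic hull of a closed Carath\'eodory ball is that ball. So
$\cC$ is holomorphically convex, and by (1) it is Stein. Put
$$
\rho:=\sup_{k,k'\in K_0}(-\operatorname{Re}u_{k,k'}).
$$
The family $(u_{k,k'})$ is locally bounded on $\Omega$, hence
equicontinuous. Thus $\rho$ is continuous and plurisubharmonic. By Lemma
\ref{roots} we have $-\sigma^{1/N}\le\rho\le-\sigma^{1/N}/\sqrt2$, which
proves the assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{extension}]
Since $T\setminus P$ is connected, the given map $f$ takes values in one
component $\cC$. By (1) it extends to a holomorphic map from $T$ to the
closure of $\cC$ in $X''$. The function $\rho\circ f$ extends to a
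plurisubharmonic function on $T$, which is negative by the maximum
principle. So near each point of $P$ the values of $f$ stay in a compact
subset of $\cC$. The second statement is immediate from (1).
\end{proof}

\noindent
\textbf{Remark.} In general one cannot obtain (1) by restricting rational
functions from $X$. Let $G_0=\mathrm{SL}_m(\R)$, $m\ge3$, and
$D=\PP_{m-1}(\C)\setminus\PP_{m-1}(\R)$. Then $\cC_q(D)$ is an open set of
quadrics. It contains a dense subset of every pencil spanned by two positive
definite real forms. A rational function which is bounded on $\cC_q(D)$ is
constant on a general such pencil, and hence constant.

\section{Cycles of degree one}

We now turn to smoothness, beginning with that of the cycles themselves.
The following extends an observation made in \cite[\S5]{HW1} for the cycles
in $\cM_D$.

\begin{proposition}\label{degree one}
A cycle $C\in\cB_q(D)$ of degree one is a connected complex submanifold
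with multiplicity one. It is transversal to every Schubert slice.
\end{proposition}

\begin{proof}
Degrees are positive and additive, so $C$ is reduced and irreducible. Let
$\Sigma$ be a slice. The compact analytic set $C\cap\Sigma$ lies in an affine
space and is therefore finite. Since $\Sigma$ is closed in $D$, we have
$C\cdot\Sigma=C_0\cdot\Sigma=1$. At an isolated intersection point of
multiplicity one, $C$ is smooth and transversal to $\Sigma$
(\cite[Proposition 8.2]{F}). Finally, every point of $D$ lies on a slice.
\end{proof}

Near such a cycle an analytic family of cycles is locally a family of
graphs. Thus convergence in $\cC_q(D)$ is smooth convergence of
submanifolds, and $\cC_q(D)$ is the reduction of an open part of the Douady
space. The tangent space of the latter at $C$ is $H^0(C,\cN_C)$, where
$\cN_C$ is the normal bundle. We use two standard criteria for a submanifold
$C$ to be a smooth point of $\cB_q(Z)$ (see \cite{Ko}):
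\begin{itemize}
\item $H^1(C,\cN_C)=0$;
\item $C$ belongs to a holomorphic family of submanifolds over a manifold
whose characteristic map to $H^0(C,\cN_C)$ is surjective. In this case the
family fills out a neighborhood of $C$.
\end{itemize}
Since $\cN_C$ is globally generated, the first criterion holds if $q\le1$,
for then $C$ is a point or a smooth rational curve.

\subsection*{Projections}
Let $\pi:Z\to Z'$ be a $G$-equivariant map onto a flag manifold of dimension
$n'$. Then $D':=\pi(D)$ is an open orbit, possibly all of $Z'$, with base
cycle $C_0':=\pi(C_0)$. Put $q':=\dim C_0'$.

\begin{proposition}\label{projection}
The assignment $C\mapsto C':=\pi(C)$ is a continuous map
$\cC_q(D)\to\cC_{q'}(D')$. Each $\pi:C\to C'$ is a submersion with connected
fibers. In particular, these fibers depend continuously on $C$ and on the
point of $C'$.
\end{proposition}

\begin{proof}
The pullback of the $(q'+1)$-st power of an ample class on $Z'$ annihilates
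$[C_0]=[C]$. So $\dim C'\le q'$.

Let $S'\subset Z'$ be a Schubert variety of dimension $n'-q'$ which meets
$C_0'$. Let $S$ be minimal among the Schubert varieties in $\pi^{-1}(S')$
which meet $C_0$. Then $S\cap C_0$ is a compact subvariety of the cell of
$S$, hence finite, and so $\dim S=n-q$. On a slice in $S$, and on its
$G_0$-translates, $\pi$ has rank at most $n'-q'$. These translates cover
$D$ and are transversal to $C$. Hence $\pi|C$ has rank $q'$ everywhere.

A fiber of $C_0\to C_0'$ is a Schubert variety of the flag manifold $C_0$.
So some class $\omega\in H^{2(q-q')}(D,\mathbb Z)=H^{2(q-q')}(C_0,\mathbb Z)$
takes the value $1$ on it. If $e$ is the value of $\omega$ on a general
fiber of $\pi|C$, then
$$
e[C']=\pi_*(\omega\cap[C])=[C_0']\quad\text{in } H_{2q'}(D',\mathbb Z).
$$
Thus $e=1$, and $C'$ has degree one and is smooth. The components of a fiber
of the submersion $C\to C'$ are homologous to one another, so $e=1$ shows
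that there is only one. Continuity follows because the supports $\pi(C)$
vary continuously and all have degree one.
\end{proof}

\section{Smoothness of the cycle space}

In this section we prove Theorem \ref{smooth}. We first bound
$H^0(C_0,\cN_{C_0})$ from above. This space is determined in Part IV of
\cite{FHW}, but the bound has a short proof and is all that we need. The
domains for which the bound leaves room for cycles outside $\cM_D$ are then
examined one family at a time. We use freely the following cases of Bott's
theorem. An irreducible homogeneous bundle on a flag manifold has no higher
cohomology if it is globally generated. It has no cohomology at all if its
highest weight takes the value $-1$ on a simple coroot.

\subsection*{Extra weights}
Let $\f g=\f k\oplus\f s$ be the complexified Cartan decomposition and
$\theta$ its involution. The isotropy algebra $\f q$ at a point of $C_0$
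contains a $\theta$-stable Borel subalgebra. We choose a $\theta$-stable
Cartan subalgebra $\f h$ in it and call its roots negative. Then
$\f t:=\f h\cap\f k$ is a Cartan subalgebra of $\f k$. Fix a dominant
$x\in\f h$ such that the roots of $\f g/\f q$ are those with $\alpha(x)>0$.

The fiber of $\cN_{C_0}$ is the quotient $\f m:=\f g/(\f k+\f q)$ of $\f s$.
A nonzero $\f t$-weight of $\f s$ has multiplicity one and is the
restriction of a single $\theta$-orbit $\{\alpha,\theta\alpha\}$ of roots.
It is a weight of $\f m$ if and only if $\alpha(x)>0$ and
$\theta\alpha(x)>0$. Zero is not a weight of $\f m$.

Call a $\f k$-dominant weight $\lambda$ of $\f m$ \emph{extra} if it is not
a highest weight of $\f s$ and if, for every simple root $\beta$ of $\f k$,
$$
\mu:=s_\beta(\lambda+\beta)\quad\text{is not a weight of }\f m .
$$
Here $s_\beta$ is the reflection in $\beta$. Call $D$ \emph{ordinary} if it
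has no extra weight. Let $V_\lambda$ be the irreducible $K$-module with
highest weight $\lambda$.

\begin{lemma}\label{extra}
The cokernel of $\f s\to H^0(C_0,\cN_{C_0})$ embeds in the sum of the
$V_\lambda$ with $\lambda$ extra. If $D$ is ordinary, then $\cC_q(D)=\cM_D$.
\end{lemma}

\begin{proof}
By Frobenius reciprocity, the multiplicity of $V_\lambda$ in
$H^0(C_0,\cN_{C_0})$ is $\dim\operatorname{Hom}_{K\cap Q}(V_\lambda,\f m)$.
Such a homomorphism is determined by the image $v\in\f m_\lambda$ of the
highest weight vector, so the multiplicity is at most one. Suppose $v\ne0$.
If $\lambda$ is a highest weight of $\f s$, then $V_\lambda$ lies in the
image of $\f s$.

Otherwise let $f_\beta$ be the lowering operator of a simple root $\beta$
and put $j=\langle\lambda,\beta^\vee\rangle$. Then $f_\beta^{j+1}v=0$. Since
$f_\beta^{j+2}:\f s_{\lambda+\beta}\to\f s_\mu$ is bijective,
$f_\beta^{j+1}:\f m_\lambda\to\f m_\mu$ is surjective. So $\f m_\mu=0$ and
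$\lambda$ is extra.

If $D$ is ordinary, it follows that $G.C_0$ is open in $\cB_q(Z)$. Thus
$\cM_D$ is open in $\cC_q(D)$, and it is closed by \cite{HH}.
\end{proof}

If all nonzero weights of $\f s$ have the same length, then every nonzero
dominant weight is a highest weight, and $D$ is ordinary. This covers the
simply laced real forms of inner type, the simply laced complex algebras, and
$$
\f{sp}(a,b),\quad\f{su}^*(2m),\quad\f{so}(1,b),\quad
\f f_{4(-20)},\quad\f e_{6(-26)}.
$$
For $\f{sl}_3(\R)$ we have $q=1$. In view of $\f{sl}_4(\R)\cong\f{so}(3,3)$
and $\f{sp}_4(\R)\cong\f{so}(3,2)$, the following remain:
\begin{itemize}
\item the complex algebras of types $B$, $C$, $F_4$ and $G_2$;
\item $\f{sl}_m(\R)$ with $m\ge5$;
\item $\f{so}(2k+1,b)$ with $k\ge1$ and $b\ge2$;
\item $\f{sp}_{2m}(\R)$ with $m\ge3$;
\item $\f e_{6(6)}$, $\f g_{2(2)}$ and $\f f_{4(4)}$.
\end{itemize}
In each case we list the nonzero dominant weights $\lambda$ of $\f s$ which
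are not highest, test each with one root $\beta$, and prove smoothness for
all domains which pass the test.

Two further lemmas will be used. In the first we keep the notation of
Proposition \ref{projection}.

\begin{lemma}\label{line}
Let $\pi:Z\to Z'$ be a bundle of flags $F_1\subset F_2\subset\cdots$ in a
homogeneous vector bundle $\cE$. Suppose that $D'$ is ordinary, that
$H^1(C_0',\cN_{C_0'})=H^1(C_0',\cE)=0$, and that $C_0$ consists of all flags
over $C_0'$ for which $F_1$ contains a given trivial line subbundle of
$\cE|C_0'$. Then $H^1(C,\cN_C)=0$ for all $C\in\cC_q(D)$.
\end{lemma}

\begin{proof}
For a line $\ell$ in a fiber $\cE_y$, the manifold of flags with
$\ell\subset F_1$ has normal bundle $\operatorname{Hom}(\ell,\cE_y/F_1)$ in
$\pi^{-1}(y)$. Its space of sections is
$\operatorname{Hom}(\ell,\cE_y/\ell)$. So these manifolds form an open and
compact subset $\PP(\cE_y)$ of the cycle space of $\pi^{-1}(y)$.

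By Proposition \ref{projection} and the connectedness of $\cC_q(D)$, every
fiber of $C\to C'$ is of this kind. Thus $C$ is defined by a line subbundle
$\ell\subset\cE|C'$. By continuity $c_1(\ell)=0$. Since $C'$ is a translate
of $C_0'$, the bundle $\ell$ is trivial. In the sequence
$$
0\to\pi^*\cE/F_1\to\cN_C\to\pi^*\cN_{C'}\to0
$$
the outer terms have direct images $\cE/\ell$ and $\cN_{C'}$ on $C'$, and no
higher direct images. The claim follows from $H^2(C',\cO)=0$.
\end{proof}

\begin{lemma}\label{null}
Let $Z$ be a manifold of flags in a space with a nondegenerate Hermitian
form $h$. Suppose that the member $F_i$ of every flag in $D$ is
$h$-nondegenerate. Let $C_t\to C$ be a convergent sequence in $\cB_q(D)$,
and let $v_t\to v\ne0$ with $h(v,v)=0$. Then for large $t$ there is a
hyperplane $H_t\ni v_t$ such that no flag in $C_t$ satisfies
$v_t\in F_i\subset H_t$.
\end{lemma}

\begin{proof}
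Choose $H_t\ni v_t$ converging to the $h$-orthogonal hyperplane of $v$. A
limit of flags as in the statement would be a flag in $C$ with $v$ in the
radical of $h|F_i$.
\end{proof}

\subsection*{Complex groups}
Here $G=K\times K$ and $Z=Z_1\times Z_2$, where $Z_i=K/P_i$ is not a point.
The weights of $\f m$ are the positive roots of $\f k$ which belong to
neither Levi factor. The only candidate $\lambda$ is the highest short root.
In Bourbaki's notation we take
$$
\begin{array}{c|c|c|c}
&\lambda&\beta&\mu\\ \hline
B_m&e_1&e_m&e_1-e_m\\
C_m&e_1+e_2&e_1-e_2&2e_2\\
G_2&2\alpha_1+\alpha_2&\alpha_1&\alpha_2\\
F_4&\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4&\alpha_3&\lambda-\alpha_3
\end{array}
$$
If $\lambda$ is extra, then $\mu$ is a root of the Levi factor of, say,
$P_1$. This is impossible for $F_4$. In the other three cases $P_1$ is
maximal, and $Z_1$ is respectively the spinor variety, $\PP_{2m-1}$, or the
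$5$-dimensional quadric. These are Onishchik's examples (\cite{O}): the Lie
algebra of $\widehat K:=\operatorname{Aut}(Z_1)^\circ$ is
$\f k\oplus V_\lambda$.

The map $\iota$ which sends $z\in Z_1$ to the fiber of $C_0$ over $z$,
regarded as a cycle in $Z_2$, is $K$-equivariant and nonconstant. Since $P_1$
is maximal, $\iota$ is injective. Hence the stabilizer of $C_0$ in
$\widehat K$ is trivial. By Lemma \ref{extra} and a count of dimensions,
$\widehat K.C_0$ is an open set of smooth points of $\cB_q(Z)$.

Suppose that $g_tC_0\to C$ in $\cC_q(D)$ with $g_t\in\widehat K$. By
Proposition \ref{projection} the maps $\iota\circ g_t^{-1}$ converge
uniformly, and hence so do the $g_t^{-1}$. Their limit is a holomorphic
self-map of $Z_1$ which acts trivially on cohomology. It is finite of degree
one, so it is an automorphism, and $C\in\widehat K.C_0$. By connectedness
$\cC_q(D)\subset\widehat K.C_0$.

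\subsection*{Special linear groups}
Let $\f g_0=\f{sl}_m(\R)$ with $m\ge5$, so that $\f k=\f{so}_m$ and $\f s$
is the space of traceless symmetric matrices. Let $d_1<\dots<d_r$ be the
dimensions in the flags of $Z$. We index the positive roots by pairs $i<j$,
in such a way that $(i,j)$ is positive on $x$ exactly if some $d_a$ lies in
$[i,j-1]$.

The first candidate is $\lambda=e_1+e_2$, with $\beta=e_1-e_2$ and
$\mu=2e_2$. The weight $\lambda$ comes from $(1,m-1)$ and $(2,m)$, and $\mu$
from $(2,m-1)$. So $\lambda$ can be extra only for flags of type $(1,m-1)$.
Apply Lemma \ref{line} with $Z'=\PP_{m-1}$ and $\cE=\Omega^1_{Z'}(2)$. Here
$C_0'$ is a quadric with normal bundle $\cO(2)$, and the trivial subbundle is
its twisted conormal bundle. The Euler sequence gives $H^1(C_0',\cE)=0$.

The other candidate occurs for $m=2k+1$. It is $\lambda=e_1$, with
$\beta=e_k$ and $\mu=e_1-e_k$. Now $\lambda$ comes from $(1,k+1)$ and
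$(k+1,m)$, and $\mu$ from $(1,k)$ and $(k+2,m)$. If $\lambda$ is extra, then,
after passing to dual flags if necessary, $d_1=k$ and $r\ge2$. Let $Z'$ be
the Grassmannian of $k$-planes $U$ and $\cE=\C^m/U$. Then $C_0'$ consists of
the isotropic planes and has normal bundle $S^2U^*$. The cycle $C_0$ is
defined by the trivial subbundle $U^\perp/U$ of $\cE$, whose quotient is
$U^*$. So Lemma \ref{line} applies again.

In both cases $D'$ is ordinary, since neither candidate is extra for a
Grassmannian.

\subsection*{Orthogonal groups}
Let $\f g_0=\f{so}(2k+1,b)$ act on $V_+\oplus V_-$, where $\dim V_+=2k+1$
and $\dim V_-=b$. The invariant Hermitian form $h$ is positive on $V_+$ and
negative on $V_-$. The word ``isotropic'' and the symbol $\perp$ refer to the
bilinear form, and ``null'' refers to $h$. Put $l=\lfloor b/2\rfloor$. The
coordinates on $\f h$ are $e_1,\dots,e_k$, $f_1,\dots,f_l$ and, if $b$ is
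odd, a further coordinate $e_0$ with $\theta e_0=-e_0$. For even $b$ put
$e_0=0$. After a reflection of $V_-$ we may assume $f_l(x)\ge0$.

We have $\f s=V_+\otimes V_-$. The candidates which can be weights of $\f m$
are $f_1$ and, if $b$ is odd, $e_1$. Interchanging $V_+$ and $V_-$ in the
latter case, we may assume that $\lambda=f_1$ is extra. With $\beta=e_k$ and
$\mu=f_1-e_k$ this gives $|e_0(x)|<f_1(x)\le e_k(x)$. So $C_0$ consists of
isotropic flags
$$
U_1\subset\dots\subset U_r\subset U\oplus W_1\subset\dots\subset U\oplus W_s ,
$$
where $U\subset V_+$ has dimension $k$, $0\ne W_i\subset V_-$, $r\ge0$ and
$s\ge1$. If $b$ is odd and $\dim W_s<l$, there may be one further member, a
maximal isotropic subspace. We distinguish four cases.

\smallskip\noindent
\emph{Case 1: $r\ge1$ and $U_r=U$.}
Let $\pi:Z\to Z'$ send a flag to its $k$-dimensional member. By the test
above $D'$ is ordinary, and $\cN_{C_0'}=U^*\otimes V_-$. On $C_0'$ the
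orthogonal bundle $U^\perp/U$ is trivial with fiber $\C\oplus V_-$. Hence
$$
\pi^{-1}(C_0')=Y_+\times Z'',\qquad C_0=Y_+\times X_0 .
$$
Here $Y_+$ is the manifold of flags $U_1\subset\dots\subset U$ in $V_+$, and
$Z''$ is a manifold of isotropic flags in $\C\oplus V_-$. The factor $X_0$ is
the base cycle of a flag domain $D''$ of $\mathrm{SO}(1,b)^\circ$, and its
normal bundle is $W_s^*$.

Let $C_t$ be a path in $\cC_q(D)$ starting at $C_0$. Write
$\pi(C_t)=g_tC_0'$ with a path $g_t$ in $G$ starting at $1$. Then
$g_t^{-1}C_t$ is homologous to $Y_+\times X_0$ in $Y_+\times Z''$. So its
image $X_t$ in $Z''$ has dimension $\dim X_0$, and
$g_t^{-1}C_t=Y_+\times X_t$. Correct $g_t$ on the left by a path in $G_0$ so
that it fixes the base point of $C_0'$. It then acts on $Z''$ and moves $X_t$
to a path of cycles in $D''$. Since $D''$ is ordinary, $X_t$ is a translate
of $X_0$.

Consequently every $C\in\cC_q(D)$ is a $G$-translate of some $Y_+\times X_1$
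with $X_1$ a translate of $X_0$. Its normal bundle is an extension of
$U^*\otimes V_-$ by $W_s^*$, and so $H^1(C,\cN_C)=0$.

\smallskip\noindent
\emph{Case 2: $U$ is not a member, and $r\ge1$ or $\dim W_1<l$.}
Inserting $U$ gives a flag manifold $\widetilde Z\to Z$ and a domain
$\widetilde D$ as in Case 1, with the same $q$. A flag over $D$ lies in
$\widetilde D$ exactly if its member $U$ is positive. Indeed, the isotropy
group in $G_0$ of a flag $F_\bullet\in D$ induces the full unitary group of
$F_{r+1}/F_r$, where $F_0=U_0=0$.

By Proposition \ref{projection}, each $\widetilde C\in\cC_q(\widetilde D)$
maps isomorphically onto some $C\in\cC_q(D)$. On
$\widetilde C\cong Y_+\times X_0$ we have
$$
0\to(U/U_r)^*\boxtimes W_1\to\cN_{\widetilde C}\to\cN_C\to0 .
$$
The factors on the left have highest weights $e_{a+1}$ and $-f_j$, where
$a=\dim U_r<k$ and $j=\dim W_1$. The first has no cohomology if $a\ge1$, and
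the second has none if $j<l$. So
$H^0(\cN_{\widetilde C})\cong H^0(\cN_C)$, and the image of
$\cC_q(\widetilde D)$ is an open set of smooth points of $\cC_q(D)$.

To see that it is closed, let the images $C_t$ of a sequence
$\widetilde C_t$ converge to $C\in\cC_q(D)$. We may assume that
$\widetilde C_t$ converges to a cycle $\widetilde C$ in $\widetilde Z$. If
$\widetilde C\not\subset\widetilde D$, then the member $U$ of some flag in
$\widetilde C$ contains a null vector $v\ne0$. Write $v=\lim v_t$, where
$v_t$ is an isotropic vector in the translate $V_{+,t}$ of $V_+$ which
belongs to $\widetilde C_t$.

If $r\ge1$, then $C_t$ contains a flag with $v_t\in F_1$. So $C$ contains a
flag with $v\in F_1$, although $F_1$ is positive on $D$. If $r=0$, let
$H_t\ni v_t$ be any hyperplane. The quadratic space
$(V_{+,t}\cap v_t^\perp\cap H_t)/\C v_t$ has dimension at least $2k-2$. So
there is an isotropic $k$-plane $U\subset V_{+,t}\cap H_t$ containing $v_t$.
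For this $U$, the space $F_1/U$ runs through all isotropic $j$-planes of a
nondegenerate $b$-dimensional subspace of $U^\perp/U$. As $j<l$, we can
arrange $F_1\subset H_t$. This contradicts Lemma \ref{null}.

\smallskip\noindent
\emph{Case 3: $r=0$, $\dim W_1=l$ and $b=2l+1$.}
Then $Z=\PP(\cE)$, where $\cE$ is the dual of the tautological bundle on one
family $Z'$ of maximal isotropic subspaces. For $D'$ we have
$e_i(x)=f_j(x)=|e_0(x)|$ for all $i,j\ge1$, so $D'$ is ordinary and
$\cN_{C_0'}=U^*\otimes W_1^*$. The cycle $C_0$ is defined by the first map in
the sequence $0\to\cO\to\cE|C_0'\to U^*\oplus W_1^*\to0$. Thus Lemma
\ref{line} applies.

\smallskip\noindent
\emph{Case 4: $r=0$, $\dim W_1=l$ and $b=2l$.}
Then $Z$ is also one family of maximal isotropic subspaces of
$(\C\oplus V_+)\oplus V_-$, and $C_0$ is the base cycle of a flag domain
$\widehat D\supset D$ of $\mathrm{SO}(2k+2,2l)^\circ$. This domain is
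ordinary, so $\cC_q(D)$ is open in the manifold $\cM_{\widehat D}$.

\subsection*{Symplectic groups}
Let $\f g_0=\f{sp}_{2m}(\R)$, $m\ge3$, act on $\C^{2m}=V_+\oplus V_-$ with
symplectic form $\omega$. The spaces $V_+$ and $V_-$ are Lagrangian, and are
respectively positive and negative for $h(v,w)=\pm i\omega(v,\bar w)$. The
symbol $\perp$ refers to $\omega$. Here $\f k=\f{gl}_m$ and
$\f s=S^2V_+\oplus S^2V_-$. The candidates are $e_1+e_2$ and $-e_{m-1}-e_m$,
each with $\dim V_\lambda=\binom m2$.

By symmetry suppose that $\lambda=e_1+e_2$ is extra. With $\beta=e_1-e_2$
and $\mu=2e_2$ we get $e_1(x)>-e_2(x)\ge0$. After naming $V_\pm$ suitably,
$C_0$ therefore consists of the flags
\begin{equation}\label{flags}
F_i=W_i\quad(i<j),\qquad F_i=U\oplus W_i\quad(j\le i\le r),
\end{equation}
where $U\subset V_+$ is a line,
$W_1\subset\dots\subset W_r\subset V_-\cap U^\perp$ have given dimensions,
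and $\dim W_j\le m-2$. The second candidate can be extra only if
$\dim W_r=1$. If $W_r=0$, the cycles are linear subspaces of $\PP_{2m-1}$
and there is nothing to prove. So let $W_r\ne0$.

Let $M$ be the manifold of pairs $(V_+',V_-')$ of a positive and a negative
$m$-plane, where $V_-'$ is required to be Lagrangian if $\dim W_r\ge2$. By
Lemma \ref{extra}, $h^0(\cN_{C_0})\le\dim M$. The space $(V_+')^\perp$ is the
conjugate of the $h$-orthogonal complement of $V_+'$ and is thus positive.
Hence $\omega$ pairs $V_+'$ and $V_-'$ perfectly, and \eqref{flags} defines
a holomorphic family of submanifolds $C=C(V_+',V_-')$ of $Z$ over $M$.

Its characteristic map is everywhere injective. Indeed, a tangent vector to
$M$ is a pair of maps $\varphi:V_+'\to V_-'$ and $\psi:V_-'\to V_+'$, whereas
motions within $C$ respect the splitting $V_+'\oplus V_-'$. So a vector in
the kernel satisfies $\varphi(U)\subset W_j$ and $\psi(W_r)\subset U$ for all
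flags in $C$. Since $\dim W_j\le m-2$ and $m\ge3$, it vanishes.

Next, $h^0(\cN_C)\le h^0(\cN_{C_0})$. If $V_-'$ is Lagrangian, we move it to
$V_-$ by an element of $G$. The center of $K$ then moves $V_+'$ arbitrarily
close to $V_+$, and we apply semicontinuity. If $\dim W_r=1$, then $Z$ is the
hypersurface $\{\omega|F_r=0\}$ in a flag manifold of $\mathrm{GL}_{2m}$,
and $C$ is its transversal intersection with $\PP(V_+')\times\PP(V_-')$. So
$\cN_C$ is the restriction of the normal bundle of this product. A linear map
which sends $V_\pm'$ to $V_\pm$ and respects the pairing then identifies
$(C,\cN_C)$ with $(C_0,\cN_{C_0})$.

Thus $M$ parametrizes an open set of smooth points of $\cB_q(Z)$. It remains
to show that this set meets $\cC_q(D)$ in a closed set. Let
$C(V_{+,t},V_{-,t})\to C$ in $\cC_q(D)$. We may assume that
$V_{\pm,t}\to V_\pm'$, and must show that these semidefinite spaces are
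definite.

Suppose that $v\in V_+'$ is a nonzero null vector, and write $v=\lim v_t$
with $v_t\in V_{+,t}$. For any hyperplane $H_t\ni v_t$ we can take $U=\C v_t$
and $W_j\subset V_{-,t}\cap v_t^\perp\cap H_t$, contrary to Lemma \ref{null}.
If $\dim W_r=1$, the same argument applies to $V_-'$, with $F_r$ in place of
$F_j$. If $V_-'$ is Lagrangian and contains a null vector $w\ne0$, then
$h(V_-',w)=0$, so $\bar w\in V_-'$. Thus $V_-'$ contains a real vector
$w'\ne0$, and some flag in $C$ has $w'\in F_r$. Since $F_r$ is isotropic,
$h(F_r,w')=0$. This is impossible in $D$.

\subsection*{Exceptional groups}
\emph{The form $\f e_{6(6)}$.}
Here $\f k=\f{sp}_8$ and $\f s$ is the primitive part of $\Lambda^4\C^8$. The
candidate is $\lambda=e_1+e_2$, with $\beta=e_3-e_4$ and
$\mu=e_1+e_2-e_3+e_4$. As $\mu$ is not a root of $\f k$, it comes from a
$\theta$-fixed root. The value of that root on $x$ is the value of $\mu$ on
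the nonzero dominant element $(x+\theta x)/2$ of $\f t$, which is positive.
So every $D$ is ordinary.

\smallskip\noindent
\emph{The form $\f g_{2(2)}$.}
Here $\f k=\f{sl}_2\oplus\f{sl}_2$ and $\f s=S^3\C^2\otimes\C^2$. Write
$ax_1+bx_2$ for the value on $x$ of the weight $(a,b)$. We may assume $q=2$,
so that $x_1,x_2>0$ and $C_0=\PP_1\times\PP_1$. The candidate is
$\lambda=(1,1)$, with $\beta=(2,0)$ and $\mu=(-3,1)$. So let $x_2\le3x_1$.
We show that $H^1(C,\cN_C)=0$ for all $C\in\cC_q(D)$.

If $x_2=3x_1$, then $Z$ is the $5$-dimensional quadric and $C$ is a smooth
quadric surface, with $\cN_C=\cO(1,1)^{\oplus3}$. If $x_1<x_2<3x_1$, then by
Proposition \ref{projection} the cycle $C$ projects isomorphically to such a
surface. Its normal bundle is an extension of $\cO(1,1)^{\oplus3}$ by the
vertical tangent bundle. The latter has bidegree $(3,-1)$, as it does on
$C_0$, and so has no cohomology. If $x_2<x_1$, then $C$ is the full preimage
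of a smooth rational curve in the quadric, and $\cN_C$ is the pullback of
the normal bundle of that curve.

If $x_2=x_1$, then $Z$ is the adjoint variety in $\PP(\f g)$, and $C_0$ is
embedded with bidegree $(3,1)$. As a deformation of $C_0$, the surface $C$ is
a Hirzebruch surface $\mathbb F_{2e}$. If $F$ is a fiber and $S$ a minimal
section, then the classes $F$ and $S+eF$ have degrees $1$ and $3$ in some
order. For $e>0$ the second is the larger. So in all cases $C$ is ruled by
lines $F$. The lines in $Z$ are unobstructed and form a single $G$-orbit,
since $Z$ is defined by a long root (\cite[\S4]{LM}). Hence $\f g$ maps onto
$H^0(F,\cN_F)$, and therefore onto $H^0(F,\cN_C|F)$. It follows that the
direct image of $\cN_C$ on the base $\PP_1$ of the ruling is globally
generated. The first higher direct image vanishes, and so $H^1(C,\cN_C)=0$.

\smallskip\noindent
\emph{The form $\f f_{4(4)}$.}
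Here $\f k=\f{sp}_6\oplus\f{sl}_2$, and $\f s$ has the $28$ weights
$\pm e_1\pm e_2\pm e_3\pm f$ and $\pm e_i\pm f$. The candidate is
$\lambda=e_1+f$, with $\dim V_\lambda=12$, $\beta=e_2-e_3$ and
$\mu=e_1-e_2+e_3+f$. By dominance, $\mu(x)\le0$ forces $x$ to be a multiple
of the short root $e_1+e_2$. So only one domain occurs. For it, $Z$ is the
closed orbit in the projectivized $26$-dimensional representation, $C_0$ is
the Grassmannian of isotropic $2$-planes in $\C^6$, and
$h^0(\cN_{C_0})\le40$.

We use the inclusion $\f f_{4(4)}\subset\hat{\f g}_0:=\f e_{6(2)}$, for which
$\hat{\f k}=\f{sl}_6\oplus\f{sl}_2$ and $\hat{\f s}=\Lambda^3\C^6\otimes\C^2$.
The $27$-dimensional representation
$$
J=\Lambda^2\C^6\oplus\big((\C^6)^*\otimes\C^2\big)
$$
has a $\widehat G_0$-invariant Hermitian form $h$, positive on the first
summand and negative on the second. Let $\widehat Z\subset\PP(J)$ be the
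closed $\widehat G$-orbit. Then $Z=\widehat Z\cap H$ is a smooth hyperplane
section. Moreover $C_0=\widehat C_0\cap H$, where
$\widehat C_0=\mathrm{Gr}(2,6)$ is the base cycle of an ordinary flag domain
$\widehat D\supset D$. The points of $\widehat D$ are positive lines. The
action of $\hat{\f s}$ on $\Lambda^2\C^6$ shows that
$$
\cN_{\widehat C_0}=\mathcal Q^*(1)\otimes\C^2 ,
$$
where $\mathcal Q$ is the tautological quotient bundle.

No translate $\widehat C=g\widehat C_0$, $g\in\widehat G$, lies in $H$. For
otherwise $\cN_{\widehat C}$ would map onto $\cO(1)$, whereas any two
sections of $\mathcal Q$ have a common zero. Thus
$\tau(\widehat C):=\widehat C\cdot H$ defines a morphism
$\tau:\widehat G.\widehat C_0\to\cB_q(Z)$.

Let $M$ be the Zariski open set where this intersection is transversal. For
$\widehat C\in M$ and $C=\tau(\widehat C)$ we have
$\cN_C=\cN_{\widehat C}|C$. All smooth hyperplane sections of
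$\mathrm{Gr}(2,6)$ are equivalent under $\mathrm{SL}_6$, so
$h^0(\cN_C)\le40=\dim M$. The characteristic map is injective because
$H^0(\mathcal Q^*)=0$. Hence $\tau$ maps $M$ locally biholomorphically onto
an open set of smooth points. Let $M_D$ be the connected component of
$\tau^{-1}(\cC_q(D))$ through $\widehat C_0$. It lies in $M$ by Proposition
\ref{degree one}.

\begin{lemma}\label{E6}
$M_D$ is contained in $\cM_{\widehat D}$.
\end{lemma}

\begin{proof}
Otherwise $M_D$ contains a boundary point $\widehat C=g\widehat C_0$ of
$\cM_{\widehat D}$. This cycle contains a point $[v]\notin\widehat D$. It is
not transversal there to the orbit $\widehat G_0.[v]$, since then all nearby
cycles would meet that orbit. So
$\hat{\f g}_0+\hat{\f q}+\operatorname{Ad}(g)\hat{\f k}\ne\hat{\f g}$, where
$\hat{\f q}$ is the isotropy algebra of $[v]$. Let $\hat{\f u}$ be its
nilradical. Taking orthogonal complements for the imaginary part of the
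Killing form, we find
$$
0\ne\xi\in\hat{\f g}_0\cap\hat{\f u}\cap\operatorname{Ad}(g)\hat{\f s}.
$$
By \cite{KR}, $\xi$ is the raising element of an $\f{sl}_2$-triple whose
semisimple element $\eta$ lies in $\operatorname{Ad}(g)\hat{\f k}$. The sum
of the positive eigenspaces of $\eta$ in $J$ is
$$
J_+=\sum_{j\ge1}\big(\ker\xi^j\cap\operatorname{im}\xi^j\big).
$$
Since $\xi$ is skew for $h$, the form $h$ vanishes on $J_+$.

Use $g$ to identify $\widehat C$ with $\mathrm{Gr}(2,6)$ and
$\operatorname{Ad}(g)\hat{\f k}$ with $\f{sl}_6\oplus\f{sl}_2$. Let
$a_1\ge\dots\ge a_6$ be the eigenvalues of $\eta$ on $\C^6$, with
eigenvectors $v_i$. If all $a_i$ were zero, then $\eta$ would have
eigenvalues $\pm2$ on $\C^2$, and $\xi^2$ would have rank $6$ on $J$. But the
grading of $J$ defined by $\hat{\f q}$ has three steps, of dimensions $1$,
$16$ and $10$, so $\xi^2J\subset\C v$. Thus the $a_i$ are not all zero. As
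their sum vanishes, $a_1+a_3>0$.

The line in $\widehat C$ spanned by $v_1\wedge v_2$ and $v_1\wedge v_3$
therefore lies in $\PP(J_+)$. It meets $H$ in a null point, which contradicts
$\widehat C\cap H\subset D$.
\end{proof}

By Zariski's main theorem, $M$ is Zariski open in a normal irreducible
variety $\overline M$ to which $\tau|M$ extends as a finite morphism
$\bar\tau$. Let $\overline M_D$ be the connected component of
$\bar\tau^{-1}(\cC_q(D))$ containing $M_D$. By normality
$\overline M_D\cap M$ is connected, so it equals $M_D$.

Every $y\in\overline M_D$ is thus the center of a holomorphic disk whose
other points lie in $M_D$. By Lemma \ref{E6} and Corollary \ref{extension},
the punctured disk has a limit $\widehat C$ in
$\cC_8(\widehat D)=\cM_{\widehat D}$. By continuity
$\tau(\widehat C)=\bar\tau(y)\in\cC_q(D)$. So $\widehat C\in M_D$ and
$y=\widehat C$. This shows that $M_D=\overline M_D$, and therefore that
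$\tau:M_D\to\cC_q(D)$ is proper. Its image is open and closed and consists of
smooth points.

This was the last case on our list. Together with Proposition
\ref{degree one}, it completes the proof of Theorem \ref{smooth}.\qed

\begin{thebibliography}{CLSS}

\bibitem[B]{B} D. Barlet, \emph{Espace analytique r\'eduit des cycles
analytiques complexes compacts d'un espace analytique complexe de dimension
finie}, Lecture Notes in Math. 482, Springer, 1975, 1--158.

\bibitem[BM]{BM} D. Barlet and J. Magn\'usson, \emph{Complex Analytic
Cycles I}, Springer, 2019.

\bibitem[BHH]{BHH} D. Burns, S. Halverscheid and R. Hind, \emph{The geometry
of Grauert tubes and complexification of symmetric spaces}, Duke Math. J.
118 (2003), 465--491.

\bibitem[CLSS]{CLSS} \'A. Cano, M. L\'opez-Flores, J. Seade and A. Shaw,
\emph{Cartan dynamics and limit sets on flag manifolds}, arXiv:2611.17510.

\bibitem[FGW]{FGW} E. Falbel, A. Guilloux and P. Will, \emph{A Hilbert metric
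for bounded symmetric domains}, arXiv:2403.18634.

\bibitem[FH]{FH} G. Fels and A. Huckleberry, \emph{Characterization of cycle
domains via Kobayashi hyperbolicity}, Bull. Soc. Math. France 133 (2005),
121--144.

\bibitem[FHW]{FHW} G. Fels, A. Huckleberry and J. A. Wolf, \emph{Cycle Spaces
of Flag Domains}, Progress in Math. 245, Birkh\"auser, 2006.

\bibitem[F]{F} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GK]{GK} S. Gindikin and B. Kr\"otz, \emph{Invariant Stein domains in
Stein symmetric spaces and a nonlinear complex convexity theorem}, Int. Math.
Res. Not. (2002), 959--971.

\bibitem[HH]{HH} J. Hong and A. Huckleberry, \emph{On closures of cycle
spaces of flag domains}, Manuscripta Math. 121 (2006), 317--327.

\bibitem[H]{H} A. Huckleberry, \emph{Hyperbolicity of cycle spaces and
automorphism groups of flag domains}, arXiv:1003.5974.

\bibitem[HW1]{HW1} A. Huckleberry and J. A. Wolf, \emph{Schubert varieties
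and cycle spaces}, Duke Math. J. 120 (2003), 229--249; sections are cited
from arXiv:math/0204033.

\bibitem[HW2]{HW2} A. Huckleberry and J. A. Wolf, \emph{Cycle space
constructions for exhaustions of flag domains}, Ann. Sc. Norm. Super. Pisa
(5) 9 (2010), 573--580.

\bibitem[Ko]{Ko} K. Kodaira, \emph{A theorem of completeness of
characteristic systems for analytic families of compact submanifolds of
complex manifolds}, Ann. of Math. 75 (1962), 146--162.

\bibitem[KR]{KR} B. Kostant and S. Rallis, \emph{Orbits and representations
associated with symmetric spaces}, Amer. J. Math. 93 (1971), 753--809.

\bibitem[KS]{KS} B. Kr\"otz and R. Stanton, \emph{Holomorphic extensions of
representations II: geometry and harmonic analysis}, Geom. Funct. Anal. 15
(2005), 190--245.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{On the projective
geometry of rational homogeneous varieties}, Comment. Math. Helv. 78 (2003),
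65--100.

\bibitem[O]{O} A. L. Onishchik, \emph{Topology of Transitive Transformation
Groups}, Johann Ambrosius Barth, 1994.

\bibitem[PS]{PS} E. Pratt and B. Sturmfels, \emph{The Chow--Lam form},
arXiv:2401.10795.

\bibitem[V]{V} S. Vitali, \emph{Quotients of the crown domain by a proper
action of a cyclic group}, arXiv:1208.1304.

\bibitem[Z]{Z} A. Zimmer, \emph{Proper quasi-homogeneous domains in flag
manifolds and geometric structures}, arXiv:1507.06921.

\end{thebibliography}
\end{document}
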